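\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks[3]

\title{Large nonlocalized data for a generalized Gross-Pitaevskii equation\\ on the line and in the plane: global existence vs.\ unbounded growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii equation with linear gain and cubic loss, a mean-field model for exciton-polariton condensates, on $\R^n$ with $n=1,2$. We prove that every initial datum in $C_b^s(\R^n)$ with $s>n$ launches a unique global solution. No smallness, decay or periodicity is required, the loss may be arbitrarily weak, and the exponent $n$ is optimal. The proof shows that the lifespan is controlled by a large-scale average of the energy density, because fast waves are absorbed by the condensate before it can accelerate them. We also show that there is no bound uniformly in time: the amplitude of a generic smooth localized solution grows exponentially along a sequence of times. In particular, the circle of homogeneous condensates is not a global attractor.
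\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the generalized Gross-Pitaevskii equation
\begin{align}\label{GP}
\partial_t u = i\Delta u+\gamma u+\beta|u|^2u,\qquad (x,t)\in\R^n\times[0,\infty),\quad n\in\{1,2\}.
\end{align}
For $\Re(\gamma)>0$, $\Re(\beta)<0$ and $\Im(\beta)<0$ it models a pumped condensate of exciton-polaritons \cite{WC,KB}, and $n=2$ corresponds to a planar microcavity. Gain and loss then balance on the circle $C_{r_0}=\{z\in\C:|z|=r_0\}$, where $r_0^2=-\Re(\gamma)/\Re(\beta)$. Our standing assumption contains this regime:
\begin{align}\label{H}\tag{H}
\gamma\in\C,\qquad \Re(\beta)<0,\qquad\text{and}\quad \Im(\beta)<\sqrt3\,|\Re(\beta)|\ \text{ if } n=2 .
\end{align}
An extended condensate does not decay at infinity, so it is natural to take data from the H\"older spaces $C_b^s(\R^n)$ of functions with bounded derivatives up to order $s$.

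For $n=1$, Alexopoulos \cite{Alex} proved that the plane waves of \eqref{GP} are stable against small perturbations in $C_b^{4+\eta}$, $\eta>0$, whereas small perturbations in $C_b^1$ can blow up in $L^\infty$ through the dispersive focusing of \cite{BPSS}. He asks for the global dynamics, in particular whether $C_{r_0}$ is a global attractor, and points out that energy methods are not available \cite[Section 6.2]{Alex}. For large nonlocalized data even global existence is unclear. If the Laplacian has a coefficient with positive real part, then it follows from weighted energy estimates \cite{GV,MS}, since diffusion controls the flux through the weight. Equation \eqref{GP} has no diffusion, and it transports energy at unbounded speed. The global theory for Schr\"odinger equations with nonlinear damping \cite{ACS,Dar} assumes finite mass. For the conservative equation, global solutions are known at finite relative energy \cite{Ger} and for certain limit periodic data \cite{Oh}; see also \cite{DSS}. General bounded data were treated very recently by Klaus \cite{Klaus} and by Kotani, Wang, Xu and Zhang \cite{KWXZ}. Both works concern the cubic equation on the line, which is integrable. In the plane we are not aware of a global existence result for a cubic Schr\"odinger equation, with or without damping, that covers all smooth bounded data, or even all smooth quasi-periodic data. This leaves the following question.
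\begin{quote}
Can a smooth solution of \eqref{GP} blow up in finite time by drawing energy from spatial infinity?
\end{quote}
Our main result says that it cannot. To state it, let $P_N$ and $P_{\le N}$ be the Littlewood-Paley projections, and for $\sigma>n/2$ let $X^\sigma$ be the space with norm
\begin{align*}
\|f\|_{X^\sigma}=\|P_{\le1}f\|_{L^\infty}+\sup_{N\in\{2,4,8,\dots\}}N^\sigma\sup_{y\in\R^n}\|P_Nf\|_{L^2(B(y,N))}.
\end{align*}
Thus frequency $N$ is measured on balls of radius $N$, which is the distance it travels in unit time. By Lemma \ref{lem_X},
\begin{align}\label{embed}
C_b^{\sigma+n/2}\hookrightarrow X^\sigma,\qquad H^\sigma\hookrightarrow X^\sigma,\qquad X^\sigma\hookrightarrow C_b^{s}\quad\text{for }0\le s<\sigma-\tfrac n2 .
\end{align}
A \emph{solution in $X^\sigma$} is a continuous function which solves \eqref{GP} in the sense of distributions and is bounded in $X^\sigma$ on compact time intervals. We call it \emph{smooth} if all its derivatives are bounded on compact time intervals.

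\begin{theorem}[Global existence]\label{thm_global}
Assume \eqref{H} and let $\sigma>n/2$. For every $u_0\in X^\sigma$ there exists a unique solution $u$ of \eqref{GP} in $X^\sigma$ on $[0,\infty)$ with $u(0)=u_0$. For every $B>0$ there exists $C>0$ such that $\|u_0\|_{X^\sigma}\le B$ implies
\begin{align}\label{growth_bound}
\|u(t)\|_{L^\infty}\le\begin{cases}Ce^{Ct},&n=1,\\ \exp(Ce^{Ct}),&n=2,\end{cases}
\end{align}
for all $t\ge0$. For each $T>0$ the map $u_0\mapsto u\in L^\infty([0,T],X^\sigma)$ is Lipschitz continuous on bounded subsets of $X^\sigma$. If $u_0\in C_b^\infty$, then $u$ is smooth.
\end{theorem}

The data may vanish on large sets, contain infinitely many vortices, or be quasi-periodic with any number of frequencies. The choice $\gamma=0$ gives the cubic Schr\"odinger equation with two-body losses. In H\"older spaces the theorem gives the exact regularity threshold for data of any size.

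\begin{corollary}[The $C_b^n$-threshold]\label{cor}
Assume \eqref{H}.

\vspace{0.1cm}\noindent\textbf{Global existence:} Let $k\in\N_0$ and $\eta>0$. For every $u_0\in C_b^{k+n+\eta}(\R^n)$ the solution is global and lies in $C([0,\infty),C_b^k)$. Its norm on $[0,T]$ is bounded in terms of $T$ and $\|u_0\|_{C_b^{k+n+\eta}}$.

\vspace{0.1cm}\noindent\textbf{Failure at the threshold:} For all $\eps,M>0$ there exists $u_0\in C_c^\infty(\R^n)$ with $\|u_0\|_{C_b^n}<\eps$ and $\|u(t)\|_{L^\infty}>M$ for some $t\in[0,1]$.
\end{corollary}
\begin{proof}
The first part is Theorem \ref{thm_global} with $\sigma=k+\frac n2+\eta$, together with \eqref{embed}. Continuity in time holds because each $P_{\le N}u$ is Lipschitz in $t$ and $P_{\le N}u\to u$ in $C_b^k$, locally uniformly in $t$. The second part is the mechanism of \cite{BPSS,Alex}, and we verify it in Section \ref{sec_threshold}.
\end{proof}

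Since the loss is superlinear, one might expect \eqref{growth_bound} to improve to a uniform bound, as it does for the complex Ginzburg-Landau equation \cite{MS}. This is false.

\begin{theorem}[Unbounded growth]\label{thm_growth}
Assume \eqref{H} and $\Re(\gamma)>0$.
\begin{enumerate}
\item[(i)] Let $k\ge2$ be an integer and $0<c<n\,\Re(\gamma)/(2k)$. For all $u_0$ in a dense $G_\delta$-subset of $H^k(\R^n)$,
\begin{align*}
\limsup_{t\to\infty}\,e^{-ct}\|u(t)\|_{L^\infty}=\infty .
\end{align*}
\item[(ii)] For every $M>0$ there exists a real-valued $\phi_0\in C_c^\infty(\R^n)$ such that the solution with $u_0=r_0e^{i\phi_0}$ satisfies $\|u(t)\|_{L^\infty}>M$ for some $t>0$.
\end{enumerate}
\end{theorem}

So for $n=1$ the exponential form of \eqref{growth_bound} is optimal. Both questions of \cite[Section 6.2]{Alex} have a negative answer as posed. By (i), neither $C_{r_0}$ nor any other bounded set attracts all solutions in $L^\infty$. By (ii), a solution which starts on $C_{r_0}$ with bounded phase need not stay close to $C_{r_0}$.

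\paragraph*{Notation.}
\begin{itemize}
\item We write $A\lesssim B$ if $A\le CB$ with a constant that depends only on $n$, $\sigma$, $\beta$ and fixed auxiliary functions. We write $\lesssim_\delta$ and $C_\delta$ if it may also depend on $\delta$. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $k^{(N)}(x)=N^nk(Nx)$.
\item Frequencies $M,N$ are powers of $2$. We fix a smooth radial $\psi$ with $0\le\psi\le1$, $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. Then $P_{\le N}$ has symbol $\psi(\xi/N)$, $P_N=P_{\le N}-P_{\le N/2}$ has kernel $K^{(N)}$, and $u_N=P_Nu$. The symbol of $\tilde P_N=P_{\le4N}-P_{\le N/8}$ equals $1$ for $N/4\le|\xi|\le4N$. The spectrum of a function is the support of its Fourier transform.
\item For $r>0$ and a time interval $I$ we set $\|f\|_r=\sup_y\|f\|_{L^2(B(y,r))}$ and $\|f\|_{r,I}=\sup_y\|f\|_{L^2(I\times B(y,r))}$.
\end{itemize}

\subsection{Outline and strategy of proof}

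We describe the planar case. Suppose that the energy in every ball of radius $R\gg1$ is at most $\eps^2R^2$. Waves of frequency $N\ge R$ which reach a given point in unit time come from a ball of radius about $N$. Their energy is at most $\eps^2N^2$, so their mass is at most $\eps^2$. Hence they are small in the critical space $L^2$. Scaling makes the averaged energy density small at the price of a shorter time. This suggests that the lifespan depends only on the averaged energy density, which obeys Gronwall's inequality. The count is exactly borderline for $n=2$, as in the work of Fritz and Dobrushin on infinite particle systems \cite{FD}. A speed of propagation that depends on the frequency was used for nondecaying solutions by Bourgain \cite{Bou}. Section \ref{sec_local} provides the local theory and the balance laws.

The main difficulty is that these small waves move through the potential $|u|^2$, which can be almost as large as $R^2$. It cannot be treated perturbatively, and it might accelerate the waves. In Section \ref{sec_high} we show that the loss prevents this. We replace $|u|^2$ by a positive average $V$ on the scale $(\delta N)^{-1}$, chosen such that $|\nabla V|\lesssim\delta NV$. The rate at which $V$ changes the frequency $N$ is then a small multiple of the rate at which $V$ absorbs the wave, however large $V$ is. Two kinds of terms remain. The coupling of a wave to its complex conjugate is removed by integration by parts in time, as in the damping estimates of \cite{HJPR}. The others are small by the interaction Morawetz inequality of \cite{PV,CGT}. Its forcing terms are again controlled by the absorption, so we never need Strichartz estimates over long times.

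In Section \ref{sec_iteration} we close the estimates on one time step and iterate, increasing $R$ at each step. Theorem \ref{thm_growth} and the second part of Corollary \ref{cor} are proved in Section \ref{sec_growth}. Section \ref{sec_outlook} lists what remains open. Two auxiliary lemmas are proved in Appendix \ref{app}.

\section{Local theory and balance laws}\label{sec_local}

After multiplying $u$ by $e^{-i\Im(\gamma)t}$ we may assume $\gamma\in\R$. We set $\mu=\mu_1+i\mu_2=-\beta$ and $\rho=|u|^2$, so that $\mu_1>0$ and
\begin{align}\label{eq}
\partial_tu=i\Delta u+S,\qquad S=\gamma u-\mu\rho u .
\end{align}

\subsection{Uniformly local norms and local existence}

By translation invariance and covering by balls we have, for $r\le r'$,
\begin{align}\label{ul}
\|k*f\|_r\le\|k\|_{L^1}\|f\|_r,\qquad \|f\|_r\le\|f\|_{r'}\lesssim\Big(\frac{r'}r\Big)^{\frac n2}\|f\|_r,\qquad \int\Big\langle\frac{x-y}r\Big\rangle^{-3}|fg|\,dx\lesssim\|f\|_r\|g\|_r .
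\end{align}
The same holds for $\|\cdot\|_{r,I}$, with an additional time integral in the last inequality. In particular, $\nabla u_N$ and $Nu_N$ have comparable norms. We use these facts without further comment. H\"older's inequality on unit cubes gives
\begin{align}\label{bernstein}
\|P_{\le N}f\|_{L^\infty}\lesssim N^{n/p}\sup_y\|f\|_{L^p(B(y,1))},\qquad N\ge1,\quad p\in\{2,4\}.
\end{align}
We fix an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $B(0,1)$ and spectrum in $B(0,1)$. For instance, take a multiple of $|\hat\zeta|^2$, where $\zeta\ge0$ is an even bump function supported in $B(0,\frac12)$. We set $\omega=\chi^3$, $\chi_{r,y}(x)=\chi((x-y)/r)$ and $\omega_{r,y}=\chi_{r,y}^3$.

\begin{proposition}[Local existence]\label{prop_local}
Let $\sigma>n/2$ and $u_0\in X^\sigma$. There exists a unique solution in $X^\sigma$ on a maximal interval $[0,T_{\max})$, and
\begin{align}\label{tame}
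\|u(t)\|_{X^\sigma}\le C\exp\Big(Ct+C\int_0^t\|u(s)\|_{L^\infty}^2\,ds\Big)\|u_0\|_{X^\sigma}.
\end{align}
If $T_{\max}<\infty$, then $u$ is unbounded on $\R^n\times[0,T_{\max})$. If $u_0\in C_b^\infty$, then $u$ is smooth. Two solutions which are bounded by $B$ in $X^\sigma$ on $[0,T]$ satisfy $\|u(t)-\tilde u(t)\|_{X^\sigma}\le C(B,T)\|u_0-\tilde u_0\|_{X^\sigma}$ for $t\le T$.
\end{proposition}
\begin{proof}
Testing the equation with Schwartz solutions of the free equation shows that solutions satisfy Duhamel's formula. By Lemma \ref{lem_X}, $e^{it\Delta}$ is bounded on the algebra $X^\sigma$, and $\||u|^2u\|_{X^\sigma}\lesssim\|u\|_{L^\infty}^2\|u\|_{X^\sigma}$. The claims follow from the contraction principle and Gronwall's inequality. For smoothness note that $C_b^\infty=\bigcap_\sigma X^\sigma$ and that the blow-up criterion does not depend on $\sigma$.
\end{proof}

\subsection{Balance laws}

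Let $u$ be smooth and write $\bar u\nabla u=\mathbf p+i\mathbf q$ with real $\mathbf p,\mathbf q$, so that $\nabla\rho=2\mathbf p$. Then
\begin{align}\label{mass}
\partial_t\rho+2\nabla\cdot\mathbf q=2\gamma\rho-2\mu_1\rho^2 .
\end{align}
For $n=1$ we use this law and put $e=\rho$, $J=2\mathbf q$ and $\mathfrak d=2\mu_1\rho^2$. For $n=2$ we combine it with
\begin{align*}
\partial_t|\nabla u|^2+2\nabla\cdot\Im(\Delta u\nabla\bar u)=2\gamma|\nabla u|^2-6\mu_1|\mathbf p|^2-2\mu_1|\mathbf q|^2-4\mu_2\,\mathbf p\cdot\mathbf q .
\end{align*}
By \eqref{H} we can fix $b>0$ with $|b-\mu_2|<\sqrt3\mu_1$; this sector is familiar from \cite{OY}. We put
\begin{gather*}
e=|\nabla u|^2+\tfrac b2\rho^2,\qquad J=2\,\Im(\Delta u\nabla\bar u)+2b\rho\mathbf q,\\
\mathfrak d=6\mu_1|\mathbf p|^2+2\mu_1|\mathbf q|^2+4(\mu_2-b)\,\mathbf p\cdot\mathbf q+2b\mu_1\rho^3 .
\end{gather*}
Then $\partial_te+\nabla\cdot J=2\gamma(|\nabla u|^2+b\rho^2)-\mathfrak d$. The quadratic form in $(\mathbf p,\mathbf q)$ is positive definite, so $\mathfrak d\gtrsim\rho|\nabla u|^2+|\nabla\rho|^2$.

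In both dimensions we introduce the averages
\begin{align*}
E_{r,y}(t)=r^{-n}\int\omega_{r,y}\,e\,dx,\qquad D_{r,y}(t)=r^{-n}\int\omega_{r,y}\,\mathfrak d\,dx,\qquad \Phi_{r,y}(t)=r^{-n}\int\nabla\omega_{r,y}\cdot J\,dx .
\end{align*}
They satisfy
\begin{align}\label{balance}
E_{r,y}'+D_{r,y}\le4|\gamma|E_{r,y}+\Phi_{r,y}.
\end{align}
For $n=1$, the Cauchy-Schwarz inequality also gives
\begin{align}\label{logistic}
D_{r,y}\ge c_1E_{r,y}^2,\qquad c_1=2\mu_1\Big/\int\omega\,dx .
\end{align}

\section{Frequency decomposition and high-frequency estimates}\label{sec_high}

In this section $|\gamma|\le1$, and $u$ is a smooth solution on $I=[0,T]$ with $T\le\tau$. The parameters are $\tau,\eps\in(0,1)$ and two powers of $2$, namely $\delta\le2^{-6}$ and $R\ge\delta^{-3}$. Implicit constants never depend on $\tau$, $\eps$, $R$, $T$ or $u$, and they depend on $\delta$ only where this is indicated.

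\subsection{The averaged density and the low frequencies}

Let $\phi$ be the multiple of $\chi*\langle\cdot\rangle^{-6}$ with $\int\phi=1$. It is even, it has spectrum in $B(0,1)$, it is comparable to $\langle x\rangle^{-6}$, and $|\nabla\phi|\lesssim\phi$. We define
\begin{align*}
V_N=\phi^{(\delta N)}*\rho,\qquad W_N=(1+V_N)^{1/2}.
\end{align*}

\begin{lemma}\label{lem_weights}
Let $k$ be a Schwartz function, $j\in\N_0$ and $v=P_{\le\delta N}u$.
\begin{enumerate}
\item[(i)] $W_M\lesssim(\frac MN+\frac NM)^3W_N$ and $\|W_N^{\pm1}(k^{(N)}*f)\|_{r,I}\lesssim\|W_N^{\pm1}f\|_{r,I}$.
\item[(ii)] $|k^{(\delta N)}|*|u|\lesssim W_N$. Moreover, $|\nabla^jv|\lesssim(\delta N)^jW_N$ and $|u_N|\lesssim\delta^{-n/2}W_N$.
\item[(iii)] $\|W_N^{-1}P_N(uf)\|_{r,I}\lesssim\delta^{-n/2}\|f\|_{r,I}$ and $\|W_N^{-1}P_N(vf)\|_{r,I}\lesssim\|f\|_{r,I}$.
\item[(iv)] If $m\in\{V_N,|v|^2,v^2\}$, then $\|W_N^{-1}[P_N,m]f\|_{r,I}\lesssim\delta\|W_Nf\|_{r,I}$.
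\end{enumerate}
\end{lemma}
\begin{proof}
Since $\phi$ is comparable to $\langle x\rangle^{-6}$, we have the first bound in (i) and
\begin{align}\label{slow}
W_N(x-z)\lesssim\langle Nz\rangle^3W_N(x).
\end{align}
The latter implies the second bound in (i). We also have $|k^{(\delta N)}|\lesssim\phi^{(\delta N)}$ and $|k^{(N)}|\lesssim\delta^{-n}\phi^{(\delta N)}$, so (ii) follows from the Cauchy-Schwarz inequality. In the same way,
\begin{align*}
|P_N(uf)|^2\le\big(|K^{(N)}|*\rho\big)\big(|K^{(N)}|*|f|^2\big)\lesssim\delta^{-n}W_N^2\,\big(|K^{(N)}|*|f|^2\big),
\end{align*}
which is the first bound in (iii). The second one follows from (i) and (ii). For (iv), the bound $|\nabla\phi|\lesssim\phi$ and (ii) give $|\nabla m|\lesssim\delta NW_N^2$. By \eqref{slow},
\begin{align*}
|m(x-z)-m(x)|\lesssim\delta\langle Nz\rangle^{10}W_N(x)W_N(x-z),
\end{align*}
and we integrate this against $|K^{(N)}(z)||f(x-z)|$.
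\end{proof}

We measure the frequency $N$ by its mass and by the mass it loses:
\begin{align*}
a_N=\sup_{t\in I}\|u_N(t)\|_{r_N}+\|u\,u_N\|_{r_N,I}+\|W_Nu_N\|_{r_N,I},\qquad r_N=\max\{N,R\}.
\end{align*}
Our first bootstrap assumption is
\begin{align}\label{B1}\tag{B1}
\sup_{t\in I}E_{R,y}(t)\le4\eps^2\quad\text{and}\quad\int_ID_{R,y}\,dt\le4\eps^2\qquad\text{for all }y\in\R^n .
\end{align}
By covering, it implies
\begin{align}\label{averages}
\sup_{t\in I}\|e(t)^{1/2}\|_r+\|\nabla^{n-1}\rho\|_{r,I}\lesssim\eps r^{n/2},\qquad r\ge R .
\end{align}

\begin{lemma}\label{lem_low}
If \eqref{B1} holds, then $a_N\lesssim_\delta\eps R^{1-n/2}$ for $\delta^2R\le N\le R$.
\end{lemma}
\begin{proof}
We have $\|u_N\|_R\lesssim N^{1-n}\|\nabla^{n-1}u\|_R\lesssim_\delta\eps R^{1-n/2}$. We claim that
\begin{align}\label{shifted}
\|u(\cdot-z')\,u_N\|_{R,I}\lesssim_\delta\langle Nz'\rangle\,\eps R^{1-n/2},\qquad z'\in\R^n .
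\end{align}
The choice $z'=0$ then bounds $\|uu_N\|_{R,I}$. Integrating the square of \eqref{shifted} against $\phi^{(\delta N)}(z')$ bounds $\|V_N^{1/2}u_N\|_{R,I}$.

For $n=1$ the left-hand side of \eqref{shifted} is $\lesssim\|\rho\|_{R,I}$, and we apply \eqref{averages}. For $n=2$ let $U=|u|u$, so that $\|\nabla U\|_{R,I}\lesssim\eps R$ by \eqref{B1}. For $p,q\in\C$ one has $(|p|+|q|)|p-q|\le2\big||p|p-|q|q\big|$. Together with $|u(x-z')|\le|u(x)|+|u(x-z')-u(x)|$ this gives
\begin{align*}
|u(x-z')|\,|u(x-z)-u(x)|\lesssim|U(x-z)-U(x)|+|U(x-z')-U(x)| .
\end{align*}
Since $u_N(x)=\int K^{(N)}(z)(u(x-z)-u(x))\,dz$, the left-hand side of \eqref{shifted} is $\lesssim(N^{-1}+|z'|)\eps R$.
\end{proof}

We fix $C_*=C_*(\delta)\ge\delta^{-1}$ larger than the implicit constant in Lemma \ref{lem_low}, and set
\begin{align*}
A_N=C_*\eps R^{1-n/2}(R/N)^\sigma .
\end{align*}
Our second bootstrap assumption is
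\begin{align}\label{B2}\tag{B2}
a_N\le A_N\qquad\text{for all }N>R .
\end{align}
For the rest of this section we assume \eqref{B1} and \eqref{B2}. Then $a_N\le A_N$ for all $N\ge\delta^2R$. By \eqref{bernstein} with $p=2n$ and \eqref{averages}, we have $\|P_{\le R}u\|_{L^\infty}\lesssim\eps^{1/n}R$. Also $\sum_{N>R}N^{n/2}A_N\lesssim C_*\eps R$, because $\sigma>n/2$. Therefore
\begin{align}\label{Linfty}
\|u\|_{L^\infty(I\times\R^n)}^2\lesssim_\delta\eps R^2 .
\end{align}

\begin{lemma}\label{lem_source}
For $N\ge\delta R$ we have $\|W_N^{-1}P_NS\|_{r_N,I}\lesssim_\delta A_N$.
\end{lemma}
\begin{proof}
The term $\gamma u_N$ is bounded by $a_N$. Let $v=P_{\le\delta N}u$ and $w'=u-v$. Then $\rho u=(u+v)\bar uw'+v^2\bar w'+|v|^2v$. Comparing spectra, we find
\begin{align*}
P_N(\rho u)=P_N\big((u+v)\,\bar uw'\big)+P_N\big(v^2\tilde P_N\bar u\big).
\end{align*}
By Lemma \ref{lem_weights}, the norm of the right-hand side is
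\begin{align*}
\lesssim_\delta\|uw'\|_{r_N,I}+\|W_N\tilde P_Nu\|_{r_N,I}\lesssim_\delta\sum_{M>\delta N}A_M\lesssim_\delta A_N .
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Dispersive estimates}

We now fix $N>R$ and $y\in\R^n$, and abbreviate $V=V_N$, $W=W_N$, $\chi=\chi_{N,y}$ and $\omega=\omega_{N,y}$. We split
\begin{align*}
u=v+w+h,\qquad v=P_{\le\delta N}u,\qquad w=\sum_{\delta N<M\le\delta^{-4}N}u_M,\qquad h=\sum_{M>\delta^{-4}N}u_M .
\end{align*}
The symbol $\iint$ denotes the integral over $[0,t]\times\R^n$ for an arbitrary $t\in I$.

\begin{proposition}\label{prop_disp}
Let $\kappa=\frac{3-n}2$ and $f,g\in\{w,u_N,P_Nu_N\}$. Then
\begin{align}
\big\||\nabla|^\kappa(\chi^2f\bar g)\big\|_{L^2(I\times\R^n)}&\lesssim_\delta N^{1/2}A_N^2,\label{bilinear}\\
\|u_N\|_{R,I}^2&\lesssim_\delta\min\{\tau,R/N\}\,A_N^2,\label{smoothing}\\
\Big|\iint\omega\,(\rho-V)f\bar g\Big|&\lesssim_\delta\eps A_N^2 .\label{replace}
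\end{align}
\end{proposition}
\begin{proof}
Let $f_0$ be $u_N$ or one of the functions $f+i^lg$, $0\le l\le3$. Then $f_0=\Pi u$, where $\Pi$ is a combination of $P_N^2$ and of the $P_M$ with $\delta N<M\le\delta^{-4}N$. Put $F=\chi f_0$, so that
\begin{align*}
H:=\partial_tF-i\Delta F=\chi\,\Pi S-2i\nabla\chi\cdot\nabla f_0-if_0\Delta\chi .
\end{align*}
For these $M$ the scales $r_M$, the weights $W_M$ and the numbers $A_M$ are comparable to $N$, $W$ and $A_N$, with constants depending on $\delta$. A derivative on $f_0$ costs $C_\delta N$, and a derivative on $\chi$ gains $N^{-1}$. Thus Lemmas \ref{lem_weights}(i) and \ref{lem_source} give
\begin{align*}
\|\nabla^jF\|_{L^\infty_tL^2_x}+\|W\nabla^jF\|_{L^2_{t,x}}+\|W^{-1}\nabla^jH\|_{L^2_{t,x}}\lesssim_\delta N^jA_N,\qquad j=0,1 .
\end{align*}
Lemma \ref{lem_morawetz} and the identity $4f\bar g=\sum_li^l|f+i^lg|^2$ yield \eqref{bilinear}. For $f_0=u_N$ the same lemma gives $\|\nabla u_N\|_{R,I}^2\lesssim_\delta RNA_N^2$, since $y$ is arbitrary and $\chi\ge1$ on $B(y,R)$. Together with $\|u_N\|_{R,I}^2\le\tau a_N^2$ this proves \eqref{smoothing}.

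We turn to \eqref{replace}. As $\phi$ is even and has a finite second moment, Taylor's formula gives $\|G-\phi^{(\delta N)}*G\|\lesssim(\delta N)^{-2}\|\nabla^2G\|$ in $L^\infty$ and in $\|\cdot\|_{N,I}$. By \eqref{Linfty} we get $\|P_{\le1}(\rho-V)\|_{L^\infty}\lesssim_\delta\eps$, so this part contributes at most $C_\delta\eps A_N^2$. For $M\ge2$, \eqref{averages} gives
\begin{align*}
\|P_M(\rho-V)\|_{N,I}\lesssim\min\Big\{1,\frac M{\delta N}\Big\}^2\,\eps N^{n/2}M^{1-n}.
\end{align*}
The spectrum of $\chi P_M(\rho-V)$ lies in $\{|\xi|\ge M/4\}$. We pair this function with $\chi^2f\bar g$ and use Plancherel's theorem and \eqref{bilinear}. Since $\kappa+n-1=\frac{n+1}2<2$, the total contribution is
\begin{align*}
\lesssim_\delta\eps N^{\frac{n+1}2}A_N^2\sum_{M\ge2}M^{-\frac{n+1}2}\min\Big\{1,\frac M{\delta N}\Big\}^2\lesssim_\delta\eps A_N^2 .
\end{align*}
This proves \eqref{replace}.
\end{proof}

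\subsection{Absorption of the high frequencies}

The next estimate is the core of the paper. It is essential that the constant $C$ does not depend on $\delta$.

\begin{proposition}\label{prop_absorb}
For all $N>R$,
\begin{align*}
a_N^2\le C\|u_N(0)\|_N^2+(C\delta+C\tau+C_\delta\eps)A_N^2 .
\end{align*}
\end{proposition}
\begin{proof}
We first show that
\begin{align}\label{key}
\Big|\iint\omega\,\bar u_NP_N(\rho u)-\iint\omega\,(V+|v|^2)|u_N|^2\Big|\le(C\delta+C_\delta\eps)A_N^2 .
\end{align}
Expanding $\rho$ in the product $\rho v$ gives
\begin{align*}
\rho u=\rho h+Vw+(\rho-V)w+|v|^2v+|v|^2(w+h)+v^2(\bar w+\bar h)+v|w+h|^2 .
\end{align*}
The spectra of $V$, $|v|^2$ and $v^2$ lie in $\{|\xi|\le4\delta N\}$. With $\tilde u=\tilde P_Nu$ we therefore obtain
\begin{align*}
P_N(\rho u)&=(V+|v|^2)u_N+v^2\bar u_N+P_N\mathcal N+\mathcal R,\\
\mathcal N&=(\rho-V)w+v|w|^2,\\
\mathcal R&=[P_N,V+|v|^2]\tilde u+[P_N,v^2]\bar{\tilde u}+P_N(\rho h)+P_N\big(v\tilde P_N(|w+h|^2-|w|^2)\big).
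\end{align*}

\bigskip\noindent\textbf{Bound on $\mathcal R$.}
Lemma \ref{lem_weights}(i) gives $\|W\tilde u\|_{N,I}\lesssim A_N$. By Lemma \ref{lem_weights}(iv), the commutators contribute at most $C\delta A_N$ to $\|W^{-1}\mathcal R\|_{N,I}$. The function $\tilde P_N(|w+h|^2-|w|^2)$ is a sum of terms $\tilde P_N(u_M\bar u_{M'})$ and their conjugates, with $M>\delta^{-4}N$ and $M/8\le M'\le M$. For these, $|u_{M'}|\lesssim\delta^{-n/2}W_M$ by Lemma \ref{lem_weights}(i) and (ii). By Lemma \ref{lem_weights}(iii), the last two terms of $\mathcal R$ thus contribute
\begin{align*}
\lesssim\delta^{-n/2}\sum_{M>\delta^{-4}N}\big(\|uu_M\|_{N,I}+\|W_Mu_M\|_{N,I}\big)\lesssim\delta^{4\sigma-n/2}A_N\le\delta A_N .
\end{align*}
Hence $|\iint\omega\bar u_N\mathcal R|\lesssim\|Wu_N\|_{N,I}\|W^{-1}\mathcal R\|_{N,I}\lesssim\delta A_N^2$.

\bigskip\noindent\textbf{Bound on $\mathcal N$.}
We move $P_N$ to the other factor and write $P_N(\omega u_N)=\omega g+[P_N,\omega]u_N$ with $g=P_Nu_N$. Since $\omega$ varies on the scale $N$, the kernel of the commutator is bounded by
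\begin{align*}
CN^{-2}\langle(x-y)/N\rangle^{-3}\,N^n\langle N(x-x')\rangle^{-3}.
\end{align*}
By \eqref{Linfty}, $\|\mathcal N\|_{N,I}\lesssim\|u\|_{L^\infty}^2\|w\|_{N,I}\lesssim_\delta\eps N^2A_N$. So the commutator contributes at most $C_\delta\eps A_N^2$. The integral $\iint\omega(\rho-V)w\bar g$ is bounded by \eqref{replace}. Finally, $\chi v\bar g$ has spectrum in $\{|\xi|\ge N/4\}$, and $\|\chi v\bar g\|_{L^2_{t,x}}\lesssim\|Wg\|_{N,I}\lesssim A_N$. Thus \eqref{bilinear} gives
\begin{align*}
\Big|\iint(\chi^2|w|^2)(\chi v\bar g)\Big|\lesssim_\delta N^{\frac12-\kappa}A_N^3=N^{\frac n2-1}A_N^3\le C_*\eps A_N^2 .
\end{align*}

\bigskip\noindent\textbf{Bound on the conjugate term.}
Let $Q=\Delta^{-1}u_N$, so that $\|W\nabla^jQ\|_{N,I}\lesssim N^{j-2}A_N$. From \eqref{eq} and two integrations by parts we obtain
\begin{align*}
2i\int\omega v^2\bar u_N^2={}&-\frac{d}{dt}\int\omega v^2\bar u_N\bar Q-i\int\bar u_N\big(2\nabla(\omega v^2)\cdot\nabla\bar Q+\Delta(\omega v^2)\bar Q\big)\\
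&+2\int\omega\,v\,\partial_tv\,\bar u_N\bar Q+\int\omega v^2\big(\bar Q\,P_N\bar S+\bar u_N\Delta^{-1}P_N\bar S\big).
\end{align*}
We integrate over $[0,t]$ and treat the four terms on the right in turn. The boundary values are $\lesssim N^{-2}\|u\|_{L^\infty}^2A_N^2\lesssim_\delta\eps A_N^2$. By Lemma \ref{lem_weights}(ii) and $N^{-1}\le\delta N$ we have
\begin{align*}
|\nabla^j(\omega v^2)|\lesssim(\delta N)^j\langle(x-y)/N\rangle^{-3}W^2,
\end{align*}
so the second term is $\lesssim\delta A_N^2$. The same lemma and $\partial_tv=i\Delta v+\gamma v-\mu P_{\le\delta N}(\rho u)$ give $|\partial_tv|\lesssim(\delta^2N^2+\|u\|_{L^\infty}^2)W$. Hence the third term is at most $(C\delta^2+C_\delta\eps)A_N^2$. The fourth term is $\lesssim_\delta\eps A_N^2$ by \eqref{Linfty} and Lemma \ref{lem_source}. This completes the proof of \eqref{key}.

\bigskip\noindent\textbf{Conclusion.}
We have
\begin{align*}
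\frac d{dt}\int\omega|u_N|^2=2\int\nabla\omega\cdot\Im(\bar u_N\nabla u_N)+2\gamma\int\omega|u_N|^2-2\,\Re\Big(\mu\int\omega\,\bar u_NP_N(\rho u)\Big).
\end{align*}
The first two terms on the right are $\lesssim A_N^2$. We insert \eqref{key} and drop the term with $|v|^2$, which has the good sign. This yields
\begin{align*}
\int\omega|u_N(t)|^2+2\mu_1\iint\omega V|u_N|^2\le C\|u_N(0)\|_N^2+(C\delta+C\tau+C_\delta\eps)A_N^2 .
\end{align*}
By \eqref{replace}, the same bound holds for $\iint\omega\rho|u_N|^2$. Since $\omega\ge1$ on $B(y,N)$, the claim follows by taking the supremum over $t$ and $y$.
\end{proof}

\section{Proof of global existence}\label{sec_iteration}

\subsection{One time step}

We measure the frequencies above $R$ by
\begin{align*}
\mathcal T_R(f)=R^{\frac n2-1}\sup_{N>R}(N/R)^\sigma\|P_Nf\|_N .
\end{align*}

\begin{proposition}\label{prop_step}
There exist $\eps,\tau\in(0,1)$ and $R_*,C_*\ge1$, depending only on $n$, $\sigma$ and $\beta$, with the following property. Let $|\gamma|\le1$, let $R\ge R_*$ be a power of $2$, and let $u$ be a smooth solution on $[0,T]$, $T\le\tau$, with
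\begin{align}\label{step_hyp}
\sup_yE_{R,y}(0)\le\eps^2,\qquad \mathcal T_R(u(0))\le\eps .
\end{align}
Then, for all $t\in[0,T]$, $r\ge R$ and $y\in\R^n$,
\begin{align}\label{step_concl}
\|u(t)\|_{L^\infty}\le R,\qquad \mathcal T_R(u(t))\le C_*\eps,\qquad \int_0^T|\Phi_{r,y}|\,dt\le\eps^2\frac Rr .
\end{align}
\end{proposition}
\begin{proof}
Let $R_*=\delta^{-3}$, and suppose first that \eqref{B1} and \eqref{B2} hold on $I=[0,T]$.

\bigskip\noindent\textbf{Bound on the flux.}
The quadratic part of $J$ is a product of $\nabla^nu$ and $\nabla^{n-1}\bar u$. We insert $u=P_{\le R}u+\sum_{N>R}u_N$. Since $\omega_{r,y}$ has spectrum in $B(0,1)$, only neighbouring blocks interact. For $n=2$ the quartic part of $J$ is $\lesssim\|u\|_{L^\infty}e\lesssim_\delta Re$. Using \eqref{averages} we get
\begin{align*}
\int_I|\Phi_{r,y}|\,dt\lesssim_\delta r^{-n-1}\Big(\tau\eps^2Rr^n+\sum_{N>R}N^{2n-1}\|u_N\|_{r,I}^2\Big).
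\end{align*}
Let $\nu=\min\{\frac12,\sigma-\frac n2\}$. By \eqref{ul} and \eqref{smoothing},
\begin{align*}
\|u_N\|_{r,I}^2\lesssim_\delta(r/R)^n\tau^\nu(R/N)^{1-\nu}A_N^2 .
\end{align*}
Since $2n-2-2\sigma+\nu<0$ for $n=1,2$, we arrive at
\begin{align}\label{flux}
\int_I|\Phi_{r,y}|\,dt\lesssim_\delta\tau^\nu\eps^2\frac Rr\Big(1+\sum_{N>R}\Big(\frac NR\Big)^{2n-2-2\sigma+\nu}\Big)\lesssim_\delta\tau^\nu\eps^2\frac Rr .
\end{align}

\bigskip\noindent\textbf{Choice of the parameters.}
By \eqref{step_hyp}, $\|u_N(0)\|_N\le A_N/C_*\le\delta A_N$ for $N>R$. So Proposition \ref{prop_absorb} gives $a_N^2\le(C\delta+C\tau+C_\delta\eps)A_N^2$. We first fix $\delta$ with $C\delta\le\frac1{12}$. Next we fix $\tau\le\frac1{16}$ such that $C\tau\le\frac1{12}$ and such that \eqref{flux} implies the last bound in \eqref{step_concl}. Finally we fix $\eps$ such that $C_\delta\eps\le\frac1{12}$ and such that \eqref{Linfty} implies $\|u\|_{L^\infty}\le R$. Then \eqref{step_concl} holds and $a_N\le A_N/2$ for $N>R$. Moreover, \eqref{balance} gives
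\begin{align*}
E_{R,y}(t)+\int_0^tD_{R,y}\,ds\le\eps^2+16\tau\eps^2+\eps^2\le3\eps^2 .
\end{align*}

\bigskip\noindent\textbf{Conclusion.}
We have shown that \eqref{B1} and \eqref{B2} imply strictly better versions of themselves, and these hold for $T=0$. Because $u$ is smooth, the quantities involved are continuous in $T$, uniformly in $y$, and $a_N/A_N\to0$ as $N\to\infty$, uniformly in $T$. A continuity argument shows that \eqref{B1} and \eqref{B2} hold on all of $[0,T]$.
\end{proof}

\subsection{Nonlinear iteration}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Let $T>0$ and $\|u_0\|_{X^\sigma}\le B$. We first assume $u_0\in C_b^\infty$. Let $\lambda\le1$ be a power of $2$ with $\lambda^2|\gamma|\le1$. The function $u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$ solves \eqref{eq} with $\lambda^2\gamma$ in place of $\gamma$. From now on $E$ and $\Phi$ refer to $u^\lambda$.

\bigskip\noindent\textbf{The rescaled data.}
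The density $e$ of $u_0$ has integral $\lesssim(1+B)^4$ over every unit ball, and it scales with the factor $\lambda^{2n}$. Furthermore,
\begin{align*}
\|P_Nu^\lambda(0)\|_N=\lambda^{1-n/2}\|P_{N/\lambda}u_0\|_{\lambda N}\le BN^{-\sigma},\qquad N\ge2 .
\end{align*}
Hence, for $r,R\ge\lambda^{-1}$,
\begin{align}\label{data}
E_{r,y}(0)\le C_0\lambda^{2n},\qquad \mathcal T_R(u^\lambda(0))\le B/R,
\end{align}
where $C_0$ depends on $B$ but not on $\lambda$. Set $G=1$ if $n=1$ and $G=e^{4|\gamma|T}$ if $n=2$. We take the largest $\lambda$ as above which satisfies
\begin{align*}
GC_0\lambda^{2n}\le\eps^2/2\qquad\text{and}\qquad 2|\gamma|\lambda^2/c_1\le\eps^2/2 .
\end{align*}
Let $\Lambda$ and $R_0$ be the smallest powers of $2$ with $\Lambda\ge\max\{C_*,4G\}$ and $R_0\ge\max\{R_*,\lambda^{-1},B/\eps\}$. We put $R_j=\Lambda^jR_0$ and $t_j=j\tau$.

\bigskip\noindent\textbf{Induction.}
We claim that \eqref{step_hyp} holds with $R=R_j$ at time $t_j$, whenever $\lambda^2t_j\le T$ and $\lambda^2t_j<T_{\max}$. For $j=0$ this is \eqref{data}. Suppose that it holds at $t_0,\dots,t_{j-1}$. Then Proposition \ref{prop_step} applies on each of the preceding intervals. Since $\sigma+1-\frac n2\ge1$, it gives
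\begin{align*}
\mathcal T_{R_j}(u^\lambda(t_j))\le\Lambda^{-1}\mathcal T_{R_{j-1}}(u^\lambda(t_j))\le\eps,\qquad
\int_0^{t_j}|\Phi_{R_j,y}|\,dt\le\eps^2\sum_{l<j}\Lambda^{l-j}\le\frac{\eps^2}{2G}.
\end{align*}
If $n=2$, then \eqref{balance} and Gronwall's inequality yield
\begin{align*}
E_{R_j,y}(t_j)\le G\big(C_0\lambda^4+\eps^2/(2G)\big)\le\eps^2 .
\end{align*}
If $n=1$, then \eqref{mass} and \eqref{logistic} show that $E_{R_j,y}'\le\Phi_{R_j,y}$ whenever $E_{R_j,y}\ge\eps^2/2$. As $E_{R_j,y}(0)\le\eps^2/2$, we again get $E_{R_j,y}(t_j)\le\eps^2$. This proves the claim.

\bigskip\noindent\textbf{Conclusion.}
By \eqref{step_concl} we obtain
\begin{align*}
\|u(t)\|_{L^\infty}\le\lambda^{-1}R_0\,\Lambda^{T/(\tau\lambda^2)},\qquad t\le T,\quad t<T_{\max}.
\end{align*}
Thus $T_{\max}>T$ by Proposition \ref{prop_local}, and $T$ was arbitrary. For $n=1$ the numbers $\lambda$, $R_0$ and $\Lambda$ do not depend on $T$. For $n=2$ they satisfy $\lambda^{-1}+R_0+\Lambda\le Ce^{4|\gamma|T}$. This proves \eqref{growth_bound}. By \eqref{tame}, $u$ is bounded in $X^\sigma$ on $[0,T]$ in terms of $B$ and $T$.

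For general $u_0\in X^\sigma$ we apply this to the smooth data $P_{\le M}u_0$. They are bounded in $X^\sigma$ and converge to $u_0$ in $X^{\sigma'}$ for $\frac n2<\sigma'<\sigma$. By Proposition \ref{prop_local} the solutions converge in $L^\infty([0,T],X^{\sigma'})$, hence uniformly. The limit is a solution in $X^\sigma$ with the same bounds. Uniqueness, smoothness and Lipschitz dependence follow from Proposition \ref{prop_local}.
\end{proof}

\section{Proof of the lower bounds}\label{sec_growth}

\subsection{Failure at the threshold}\label{sec_threshold}

\begin{proof}[Proof of the second part of Corollary \ref{cor}]
Following \cite{BPSS}, we consider
\begin{align*}
u_0^L(x)=\eps'e^{-i|x|^2/4}\langle x\rangle^{-n}\psi(x/L),\qquad L\ge1 .
\end{align*}
For small $\eps'>0$ we have $\|u_0^L\|_{C_b^n}<\eps$ for all $L$. The formula for the Schr\"odinger kernel gives $|(e^{i\Delta}u_0^L)(0)|\gtrsim\eps'\log L$.

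Suppose that all the solutions are bounded by $M$ for $t\in[0,1]$. The data are bounded in $L^2$ if $n=1$. They are bounded in $H^{3/4}$ if $n=2$, because the part with $|x|\sim2^j$ has norm $O(2^{-j})$ in $L^2$ and $O(1)$ in $H^1$. Since $\|\rho u\|_{H^s}\lesssim M^2\|u\|_{H^s}$, the solutions are bounded in the same spaces, uniformly in $L$. For $n=1$ we then have $\|e^{it\Delta}(\rho u)\|_{L^\infty}\lesssim t^{-1/2}M\|u\|_{L^2}^2$. For $n=2$, the embedding $H^{3/4,4}\hookrightarrow L^\infty$ of the Bessel potential space, the dispersive estimate and the fractional Leibniz rule give
\begin{align*}
\|e^{it\Delta}(\rho u)\|_{L^\infty}\lesssim t^{-1/2}\|\rho u\|_{H^{3/4,4/3}}\lesssim t^{-1/2}\|u\|_{L^8}^2\|u\|_{H^{3/4}} .
\end{align*}
In both cases Duhamel's formula bounds $e^{i\Delta}u_0^L$ in $L^\infty$ uniformly in $L$, a contradiction.
\end{proof}

\subsection{Generic exponential growth}

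The idea is that in the vacuum the gain amplifies all frequencies at the same rate. A tiny smooth seed can therefore grow into a focusing wave.

\begin{lemma}\label{lem_seed}
Let $\gamma>0$, $k\ge2$ and $0<c'<n\gamma/(2k)$. There exist $c_0>0$ and solutions $z_T\in C([0,T],H^k)$ of \eqref{eq}, $T>0$, such that $|z_T(0,T)|=c_0e^{c'T}$ and $\|z_T(\cdot,0)\|_{H^k}\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Let $\ell=e^{-2c'T/n}$ and $g(x)=c_0\ell^{-n/2}e^{-|x/\ell|^2}$. We set $z_T(t)=e^{-\gamma(T-t)}\zeta(T-t)$, where
\begin{align*}
\partial_s\zeta=-i\Delta\zeta+\mu e^{-2\gamma s}|\zeta|^2\zeta,\qquad\zeta(0)=g .
\end{align*}
The pair $(q,4)$ with $q=8/n$ is Strichartz admissible. By the H\"older and Gagliardo-Nirenberg inequalities on $\R^n\times[0,\infty)$,
\begin{align*}
\big\|e^{-2\gamma s}\nabla^j(|\zeta|^2\zeta)\big\|_{L^{q'}_sL^{4/3}_x}\le C\|\zeta\|_{L^q_sL^4_x}^2\|\nabla^j\zeta\|_{L^q_sL^4_x},\qquad0\le j\le k .
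\end{align*}
The norm $\|g\|_{L^2}$ is a fixed multiple of $c_0$. For small $c_0$, the Strichartz estimates \cite{Caz} and the contraction principle thus give a global solution with $\|\zeta(s)\|_{H^k}\le C\|g\|_{H^k}\le C\ell^{-k}$. Hence $\|z_T(\cdot,0)\|_{H^k}\le Ce^{(2kc'/n-\gamma)T}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
(i) Recall that $H^k\hookrightarrow X^k$. For $m\in\N$ let $\mathcal U_m$ be the set of all $u_0\in H^k$ such that $\|u(t)\|_{L^\infty}>me^{ct}$ for some $t>m$. It is open by Theorem \ref{thm_global}. By Baire's theorem it suffices to show that it is dense.

Let $u_0\in H^k$ and $c<c'<n\gamma/(2k)$. We choose $T>m$ so large that $z_T(\cdot,0)$ is as small in $H^k$ as we wish and $c_0e^{c'T}>me^{cT}$. Let $u^y$ be the solution with datum $u_0(\cdot+y)+z_T(\cdot,0)$. As $|y|\to\infty$, these data converge locally uniformly to $z_T(\cdot,0)$. By Theorem \ref{thm_global} the $u^y$ are bounded in $X^k$ on $[0,T]$. By \eqref{embed} and the equation they are equicontinuous in $(x,t)$. Every locally uniform limit point is a solution in $X^k$, and so it equals $z_T$. Therefore $|u^y(0,T)|>me^{cT}$ for large $|y|$. Translating back, we get $u_0+z_T(\cdot-y,0)\in\mathcal U_m$.

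(ii) Let $f_L=r_0e^{i\varphi_L}$ with $\varphi_L(x)=-\frac14|x|^2\psi(x/L)$. As $L\to\infty$, $e^{it\Delta}f_L$ converges in the sense of distributions to $r_0e^{it\Delta}e^{-i|x|^2/4}$, which has modulus $r_0(1-t)^{-n/2}$ for $t<1$. So there exist $L$ and $t<1$ with $\|e^{it\Delta}f_L\|_{L^\infty}>M$. Let $u$ be the solution with $\phi_0=\varphi_L(\cdot/\lambda)$. Then $u(\lambda x,\lambda^2t)$ has datum $f_L$ and solves \eqref{eq} with coefficients $\lambda^2\gamma$ and $\lambda^2\mu$. By Duhamel's formula and Lemma \ref{lem_X} it converges uniformly to $e^{it\Delta}f_L$ as $\lambda\to0$. A small $\lambda$ therefore gives the claim.
\end{proof}

\section{Discussion and outlook}\label{sec_outlook}

\subsection{What the \texorpdfstring{$r_0$}{r0}-circle does control}
The value $r_0$ still bounds the density on average. For a smooth solution the flux in \eqref{mass} is bounded on compact time intervals. So the average $m$ of $\rho$ with weight $\omega_{r,y}$ satisfies $m'\le2\gamma m-2\mu_1m^2+O(r^{-1})$. If $\gamma>0$, it follows that
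\begin{align*}
\limsup_{t\to\infty}\ \limsup_{r\to\infty}\ \sup_y\frac{\int\omega_{r,y}|u(t)|^2\,dx}{\int\omega_{r,y}\,dx}\le r_0^2 .
\end{align*}
The growth in Theorem \ref{thm_growth}(i) uses arbitrarily large vacuum regions, and part (ii) uses large derivatives of the phase. We do not know whether smooth periodic solutions are always bounded, or whether typical ones converge to a plane wave.

\subsection{The growth rate in the plane}
For $n=2$ there is a gap between the double exponential in \eqref{growth_bound} and the exponential in Theorem \ref{thm_growth}. It arises because our time step shrinks as the averaged energy density grows.

\subsection{Three dimensions and the conservative equation}
For $n=3$ the energy in a ball of radius $R$ is of order $R^3$, which no longer makes the frequencies above $R$ small in the critical norm. One would need a balance law at the level of $H^2$. Our constants also degenerate as $\Re(\beta)\to0$. Theorem \ref{thm_global} therefore says nothing about the conservative cubic equation in the plane.

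\appendix
\section{Auxiliary lemmas}\label{app}

\subsection{On the spaces \texorpdfstring{$X^\sigma$}{X}}

\begin{lemma}\label{lem_X}
Let $\sigma>n/2$. Then \eqref{embed} holds, $\|e^{it\Delta}f\|_{X^\sigma}\le Ce^{C|t|}\|f\|_{X^\sigma}$, and
\begin{align*}
\|fg\|_{X^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{X^\sigma}+\|g\|_{L^\infty}\|f\|_{X^\sigma}.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{bernstein} we have $N^{-n/2}\|P_Nf\|_{L^\infty}\lesssim\|P_Nf\|_N\lesssim N^{n/2}\|P_Nf\|_{L^\infty}$ for $N\ge2$. Together with $\|P_Nf\|_N\le\|P_Nf\|_{L^2}$ this gives \eqref{embed}.

The operator $e^{it\Delta}P_{\le2}$ has a Schwartz kernel whose $L^1$-norm grows polynomially in $t$. For $g=e^{it\Delta}P_Nf$ we have
\begin{align*}
\Big|\frac d{dt}\int\omega_{N,y}|g|^2\Big|\lesssim N^{-1}\|g\|_N\|\nabla g\|_N\lesssim\|g\|_N^2 .
\end{align*}
Gronwall's inequality gives the bound on $e^{it\Delta}$.

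For $N\ge16$ we write
\begin{align*}
P_N(fg)=\sum_{M\ge N/8}P_N\big(fP_Mg+P_Mf\,P_{\le N/16}g\big)
\end{align*}
and use $\sum_{M\ge N/8}\|P_Mg\|_N\lesssim N^{-\sigma}\|g\|_{X^\sigma}$, and likewise for $f$. The remaining frequencies are bounded by $\|fg\|_{L^\infty}$.
\end{proof}

\subsection{Morawetz estimates with forcing}

The following are the interaction Morawetz inequality of \cite{PV,CGT} and the local smoothing estimate of \cite{CS}, with a forcing term. We include the proof in order to display that term.

\begin{lemma}\label{lem_morawetz}
Let $|I|\le1$, $N,R\ge1$, $F\in C^1(I,\mathcal S(\R^n))$ and $H=\partial_tF-i\Delta F$. Suppose that, for some function $W>0$ and some $B>0$,
\begin{align*}
\|\nabla^jF\|_{L^\infty_tL^2_x}+\|W\nabla^jF\|_{L^2_{t,x}}+\|W^{-1}\nabla^jH\|_{L^2_{t,x}}\le N^jB,\qquad j=0,1 .
\end{align*}
Then $\big\||\nabla|^{\frac{3-n}2}|F|^2\big\|_{L^2_{t,x}}\lesssim N^{1/2}B^2$ and $\|\nabla F\|_{R,I}^2\lesssim RNB^2$.
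\end{lemma}
\begin{proof}
Let $m=|F|^2$ and $J=2\,\Im(\bar F\nabla F)$. Summing over repeated indices, we have
\begin{align*}
\partial_tm+\nabla\cdot J=s_0,\qquad \partial_tJ_k+4\partial_l\Re(\partial_k\bar F\partial_lF)-\partial_k\Delta m=s_k,
\end{align*}
with $s_0=2\,\Re(\bar FH)$ and $s_k=2\,\Im(\bar H\partial_kF+\bar F\partial_kH)$. By assumption,
\begin{align*}
\|m\|_{L^\infty_tL^1_x}+\|s_0\|_{L^1_{t,x}}\lesssim B^2,\qquad \|J\|_{L^\infty_tL^1_x}+\|s_k\|_{L^1_{t,x}}\lesssim NB^2 .
\end{align*}
Let $a(x)=(\theta^2+|x|^2)^{1/2}$ with $\theta>0$, and $\mathcal M=\iint\nabla a(x-y)\cdot J(x)\,m(y)\,dx\,dy$. Then $|\mathcal M|\lesssim NB^4$. Up to terms with $s_0$ or $s_k$, whose time integral is $\lesssim NB^4$, the derivative $\mathcal M'$ equals
\begin{align*}
\iint\partial_k\partial_la(x-y)\big(4\,\Re(\partial_k\bar F\partial_lF)(x)\,m(y)-J_k(x)J_l(y)\big)+\iint\Delta a(x-y)\,\nabla m(x)\cdot\nabla m(y).
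\end{align*}
The first integral is nonnegative. Indeed, $\nabla^2a$ is even and positive semidefinite, and for every vector $\xi$
\begin{align*}
|\xi\cdot J(x)|\,|\xi\cdot J(y)|\le2|\xi\cdot\nabla F(x)|^2m(y)+2|\xi\cdot\nabla F(y)|^2m(x).
\end{align*}
As $\theta\to0$, the function $\Delta a$ tends to twice the Dirac mass if $n=1$ and to $|x|^{-1}$ if $n=2$. So the second integral tends to a positive multiple of $\||\nabla|^{(3-n)/2}m\|_{L^2}^2$. Integration in time proves the first estimate.

For the second one, fix $k$ and $y$, and let $\vartheta(x)=\arctan((x_k-y_k)/R)$. Then, without summation,
\begin{align*}
\frac d{dt}\int\vartheta J_k=4\int\partial_k\vartheta\,|\partial_kF|^2-\int\partial_k^3\vartheta\,m+\int\vartheta s_k .
\end{align*}
We integrate in time and use that $\partial_k\vartheta>0$, with $\partial_k\vartheta\ge1/(2R)$ on $B(y,R)$.
\end{proof}

\end{document}
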